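# Exact Box Counting and Power-Law Accuracy for Fractal Basins with an Untrained Convolutional Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convolutional networks have been trained to read the fractal dimension of a basin boundary from an image, and they match box counting with errors of 0.007 to 0.012. Box counting itself, however, may approach the true dimension very slowly. In this work we address both errors. We give a one-channel residual network, with no training, that returns the box-counting value exactly for every image, using over a hundred times fewer operations than the trained networks. We then add a new readout that recovers the true dimension of every uniformly hyperbolic planar basin boundary from one $n\times n$ image with error $O(n^{-c})$, $c>0$. In contrast, all least-squares fits can err by $1/(1+\log_2 n)$, and no method can converge faster than a power of $n$.

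## 1. Introduction

In a multistable system, a small error in the initial condition may change the final state. The fraction of boxes of side $\varepsilon$ in which this can happen scales as $\varepsilon^\alpha$, where $D=2-\alpha$ is, in the plane, the dimension of the basin boundary [1, 2]. The usual way to measure $D$ is to draw the basins, throw boxes at random on the image, and fit a line on logarithmic axes.

Valle, Wagemakers, Daza and Sanjuán [3] trained a ResNet-152 to imitate this procedure for the Duffing oscillator. They obtained an error of 0.012 in a tenth of the time. A ResNet-50 trained and tested on several systems reached 0.007 [4], the best figure for a network that we know of; see also [5]. Other recent estimators, based on adjacency graphs [6] and local probes [7], are supported by scaling arguments and numerical tests.

However, a trained network has no guarantee on a new image, and it inherits the bias of its labels. The uncertain fraction may oscillate in $\ln\varepsilon$ [8] or carry logarithmic factors, and a straight line misreads both effects. Spodarev, Straka and Winter [9] added periodic terms to the regression and proved consistency under a random model of the discretization error. Faster methods exist if one can evaluate the dynamics at chosen points [10] or use periodic orbits [11]. We know of no power-law error bound for an estimate made from a single basin image.

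Our main goal is such a bound, together with a network that is exact on the original task. The exact network is elementary. It combines the chessboard distance transform [12] with the logarithmic decomposition of a square window [13], and distance transforms have long been used to measure dimensions [14]. For the bound, we locate the dimension as a pole of a Mellin transform, as in [15] and in the theory of distance zeta functions [16]. Continuing such transforms with transfer operators follows [17, 18]. Smooth windows are known to accelerate ergodic averages [19], and our use of polynomial roots is in the spirit of Prony's method. What we add is the estimator and its analysis on pixel data, including poles of unknown order.

We describe the network in Sec. 2. Section 3 establishes the geometry of hyperbolic boundaries that the estimator needs. In Sec. 4 we prove the error bound and compare the methods, and Sec. 5 discusses the scope of the results.

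## 2. Architecture of the network

An image is an array $I(p)$, $p\in\{0,\dots,n-1\}^2$, of positive integers that label the basins. We set $I=0$ outside the image. The box $B_k(p)=p+\{0,\dots,k\}^2$ has $k+1$ pixels per side, and we call it *certain* if it lies inside the image and has a single color. Let $s(p)$ be the largest $k$ for which $B_k(p)$ is certain, with $s=0$ outside the image. The uncertain fraction among the boxes inside the image is

$$f_k=1-\frac{\#\{p:s(p)\ge k\}}{(n-k)^2}.\tag{1}$$

The labels in [3, 4] are fits to Monte Carlo estimates of the uncertain fraction at ten or eleven box sizes. By the *box-counting value* we mean the same fit made with the exact fractions (1).

The input layer of the network is

$$s_1(p)=\mathrm{ReLU}\Big(1-\sum_{v\in\{0,1\}^2\setminus\{0\}}|I(p+v)-I(p)|\Big).$$

It is followed by residual blocks, each with a dilated $2\times2$ min-pooling and zero padding:

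$$s_{q+j}(p)=s_q(p)+\mathrm{ReLU}\Big(\min_{v\in\{0,1\}^2}s_q(p+jv)-(q-j)\Big),\qquad j=\lceil q/2\rceil.\tag{2}$$

The index $q$ runs through $1,2,3,5,8,12,18,27,41,62,93,140,\dots$ The first readout takes the histogram of the last layer and applies (1) and the fit.

**Theorem 1.** *For every image, $s_q=\min(s,q)$ at every stage. After $b$ blocks we have $q\ge(3/2)^b$, and all $f_k$ with $k\le q$ are obtained exactly in $(11+6b)n^2+O(q)$ operations. A sequential sweep obtains all the $f_k$ in $15n^2+O(n)$ operations.*

*Proof.* The claim for $s_1$ is immediate. If $1\le j\le k$, the four boxes $B_k(p+jv)$ cover $B_{k+j}(p)$ and share the pixel $p+(j,j)$. Hence $s(p)\ge k+j$ if and only if $M:=\min_v s(p+jv)\ge k$.

We apply this with $k=q+t-j$ for $t=1,\dots,j$, which is allowed because $q+1\ge2j$. It gives

$$\min(s,q+j)-\min(s,q)=\#\{1\le t\le j:M\ge q+t-j\}=\mathrm{ReLU}\big(\min(M,q)-(q-j)\big),$$

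and (2) follows by induction. Per pixel, the input layer takes ten operations, each block six, and the histogram one.

The sweep replaces the blocks by the classical recursion

$$s(p)=s_1(p)\Big(1+\min_{v\in\{0,1\}^2\setminus\{0\}}s(p+v)\Big),$$

which takes four operations. It holds because the three boxes $B_k(p+v)$ cover $B_{k+1}(p)$ except for $p$, and each has a corner in $B_1(p)$. ∎

The second readout uses all the scales, so the blocks are continued until $q\ge n$. To suppress edge effects, let $\chi(y)=\chi_1(y_1)\chi_1(y_2)$ with $\chi_1(t)=\max\{0,\min\{1,8t,8-8t\}\}$, and put

$$u_k=n^{-2}\sum_p\chi(p/n)\,\mathbf 1[s(p)<k],\qquad 1\le k\le n.$$

Fix any $\kappa\in(0,1/3)$. Let $L=\ln n$, $\sigma^2=\kappa L$ and $\ell_k=\ln(k/\sqrt n)$. We define weights $w_k$ and monic polynomials $H_j$ by

$$w_k\propto\frac{u_k}{k}\,e^{-\ell_k^2/2\sigma^2},\qquad\sum_k w_k=1,\qquad H_j(a)=\sigma^{-j}\sum_k w_k\,\mathrm{He}_j\!\left(a\sigma-\frac{\ell_k}{\sigma}\right).\tag{3}$$

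Here $\mathrm{He}_j$ are the Hermite polynomials $1,\ x,\ x^2-1,\dots$

Let $a_j$ be the largest real part of a root of $H_j$. Let $J$ be the first $j\in[1,L]$ with $|a_{j+1}-a_j|\le L^{-2}$, or $J=1$ if there is none. The estimate is

$$\widehat D=2-a_J.\tag{4}$$

For example, $a_1=\sigma^{-2}\sum_kw_k\ell_k$ is just a weighted mean. The higher polynomials remove logarithmic factors. Nothing about the dynamical system enters (3) or (4).

## 3. Basin boundaries and their fractal dimension

The pixel $p$ shows the basin of the initial condition $p/n$ in the window $Q=[0,1]^2$. The basins are open, and the boundary $\Sigma$ is the complement of their union. Pixels that fall on $\Sigma$ may have any color.

Let $\rho(y)$ be the distance from $y$ to $\Sigma$ in the maximum norm. The uncertain fraction at infinite resolution and the distance zeta function are

$$V(\varepsilon)=\int\chi(y)\,\mathbf 1[\rho(y)\le\varepsilon/2]\,dy,\qquad Z(z)=\int\chi(y)\,\rho(y)^{-z}\,dy.$$

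We call $\Sigma$ *regular*, with exponent $\alpha\in(0,1]$, if its part $\Sigma'$ in some closed square containing $Q$ in its interior satisfies the following conditions.

- **(R1)** For every $\xi>0$, the $r$-neighborhood $N(r)$ of $\Sigma'$ has area $O(r^{\alpha-\xi})$ as $r\to0$.
- **(R2)** There is $A$ such that, for all small $r$ and all $y\in\Sigma'$, the square of half-side $Ar$ centered at $y$ contains two closed squares of side $r$ lying in different basins. All squares are parallel to the axes.
- **(R3)** The function $Z$, holomorphic for $\operatorname{Re}z<\alpha$ by (R1), continues meromorphically near $\alpha$ and has a pole there.

Then $\Sigma\cap Q$ has upper box-counting dimension $D=2-\alpha$. Indeed, (R1) bounds the dimension from above. A smaller dimension would give $V(\varepsilon)=O(\varepsilon^{\alpha+\xi})$ for some $\xi>0$, since the edge of $Q$ contributes only $O(\varepsilon^2)$, and this would remove the pole.

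Now let the basins belong to a $C^3$ diffeomorphism $F$ of the plane, such as the stroboscopic map of a forced oscillator. Suppose that every point of $\Sigma$ lies in the closure of at least two basins. We call $\Sigma$ *hyperbolic* if:

- it is the stable set of a compact, totally disconnected, locally maximal hyperbolic set $\Lambda$ of saddle type;
- orbits in $\Sigma$ that start sufficiently close to $\Lambda$ remain as close to it as we wish.

We do not assume transitivity. Thus $\Lambda$ may contain several saddles and horseshoes, joined by heteroclinic orbits. The window is *representative* if its interior contains a compact piece of $\Sigma$ of the largest possible dimension. This holds, for example, if it contains $\Lambda$.

**Theorem 2.** *A hyperbolic boundary is regular in every representative window.*

*Proof.* **Step 1: reduction to one dimension.** We recall the construction of [20, Sec. 4.1 and App. 1] to show that it needs no transitivity. Let $\lambda_s<1<\lambda_u$ be the pointwise contraction and expansion rates in an adapted metric. Fix $\beta\in(0,1)$ with $\lambda_s\lambda_u^\beta<1$ on $\Lambda$.

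Near $\Lambda$, describe a line by its slope $e\in[-1,1]$ in smooth frames that approximate the stable and unstable directions. Pulling back by $DF(y)$ acts on slopes by a map $\Gamma_y$ whose derivative has size close to $\lambda_s/\lambda_u$, while $\|DF(y)\|$ is close to $\lambda_u$. Hence $|\Gamma_y'|\,\|DF(y)\|^{1+\beta}$ is uniformly less than 1 on a small neighborhood of $\Lambda$.

Take a smooth cutoff $\zeta$ supported there and equal to 1 near $\Lambda$. The iteration $e_{i+1}(y)=\zeta(y)\Gamma_y(e_i(Fy))$, $e_0=0$, converges uniformly. By the chain rule, the supremum of $|De_i|$ and the local $\beta$-Hölder constant of $De_i$ each obey a recursion $b_{i+1}\le\theta_0b_i+C$ with $\theta_0<1$. The limit is therefore a $C^{1+\beta}$ line field, invariant near $\Lambda$. Its integral curves form a $C^{1+\beta}$ foliation that contains the local stable manifolds. By local maximality and our hypothesis, these manifolds make up all of $\Sigma$ near $\Lambda$.

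The map $F|_\Lambda$ is conjugate to a subshift of finite type [21, Sec. 18.7], so $\Lambda$ has a Markov partition into small disjoint compact rectangles. Choose an unstable arc across each rectangle, and identify the arcs with disjoint real intervals. Let $\pi$ be the projection along the leaves onto these arcs, and put $K=\pi(\Lambda)$ and $T=\pi\circ F$. We obtain two properties.

**(a)** Near the compact set $K$, the map $T$ is a $C^{1+\beta}$ local diffeomorphism, and $Tx\in K$ if and only if $x\in K$. Since $T^i=\pi\circ F^i$, there is $\theta<1$ with $|(T^i)'|\ge C^{-1}\theta^{-i}$ on $K$.

**(b)** Near each point of $\Sigma$ there is a $C^{1+\beta}$ chart $(X,Y)$, with $X=\pi\circ F^N$ for some $N$, in which $\Sigma=\{X\in K\}$. A leaf that misses $\Sigma$ has a single color. So points near $K$ but not in it have colors, which $T$ preserves, and $y$ has the color of $X(y)$.

**Step 2: conditions (R1) and (R2).** Let $d$ be the upper box dimension of $K$, and put $\alpha=1-d$. By (b), the largest dimension of a compact piece of $\Sigma$ is $1+d$, and (R1) holds.

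By (a) and the standard distortion estimate, there is $r_1>0$ with the following property. For $x\in K$, the inverse branch of $T^i$ that sends $T^ix$ to $x$ is defined on the $r_1$-neighborhood of $T^ix$, with derivative comparable to $1/|(T^i)'(x)|$.

Every point of $K$ is approached by two colors. By compactness, each of these neighborhoods contains two intervals of a fixed length with different colors. Pull them back, choosing $i$ with $|(T^i)'(x)|$ comparable to $1/r$. We find two intervals of different colors and of length comparable to $r$ within $O(r)$ of $x$. Finitely many bi-Lipschitz charts cover $\Sigma'$, so (R2) follows. This also shows that $K$ is porous, so $d<1$ and $\alpha>0$.

**Step 3: a functional equation.** Let $\delta(x)$ be the distance from $x$ to $K$, and let $\bar x$ be a nearest point of $K$. For $\psi\in C^\beta(K)$ and a small fixed $r_0$, put

$$M_z(\psi)=\int_{\delta<r_0}\psi(\bar x)\,\delta(x)^{-z}\,dx.$$

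Call a function of $z$ a *remainder* if it extends holomorphically to $\operatorname{Re}z<\alpha+\beta$. The set $\{\delta\le r\}$ has length $O(r^{\alpha-\xi})$ for every $\xi>0$. Therefore the integral over a bounded set of a holomorphic integrand of size $O(\delta^{\beta-\operatorname{Re}z})$ is a remainder.

In a chart, $X$ maps the square of half-side $r$ about $y$ onto an interval with endpoints $X(y)\pm r\|\nabla X(y)\|_1+O(r^{1+\beta})$. Hence

$$\rho(y)=\frac{\delta(X(y))}{\|\nabla X(y)\|_1}\big(1+O(\delta^\beta)\big).$$

Take a finite smooth partition of unity $\{\zeta_i\}$ near $\Sigma\cap Q$, subordinate to charts, and let $\mathcal J_i$ be the Jacobians of the inverse charts. Integrating first in $Y$, we get

$$Z(z)=M_z(\psi_z)+\text{remainder},\qquad\psi_z(x)=\sum_i\int\chi\,\zeta_i\,\|\nabla X\|_1^z\,\mathcal J_i\,dY\,\Big|_{X=x}.\tag{5}$$

The function $\psi_z$ is $\beta$-Hölder in $x$ and entire in $z$.

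Next, (a) and the mean value theorem give $\delta(Tx)=|T'(x)|\,\delta(x)(1+O(\delta^\beta))$. We substitute $x'=Tx$ in $M_z$, one branch at a time. The inverse branch sends $\overline{x'}$ to a point of $K$ within $O(\delta)$ of both $x$ and $\bar x$. Evaluating $\psi$ and $T'$ at that point changes the integrand by $O(\|\psi\|_{C^\beta}\,\delta^{\beta-\operatorname{Re}z})$. The domains of integration differ only away from $K$. Thus

$$M_z\circ(1-\mathcal P_z)=E_z,\qquad\mathcal P_z\psi(x')=\sum_{x\in K,\ Tx=x'}|T'(x)|^{z-1}\psi(x),\tag{6}$$

where $E_z$ is a remainder with values in the dual of $C^\beta(K)$.

**Step 4: condition (R3).** The inverse branches of $T^i$ map the $r_1$-neighborhood of a point of $K$ onto disjoint intervals that meet $K$. Their lengths are comparable to $1/|(T^i)'|=O(\theta^i)$, and only $O(r^{-d-\xi})$ of them have length in $[r,2r]$. Summing over dyadic $r$ shows that $\|\mathcal P_z^i1\|_\infty$ decays exponentially for real $z<\alpha$. Since $|T'|$ is bounded, it follows that $\|\mathcal P_\alpha^i1\|_\infty$ grows at most subexponentially.

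Pairing the inverse branches at nearby points gives, for real $z\le\alpha$,

$$\|\mathcal P_z^i\psi\|_{C^\beta}\le C\theta^{i\beta}\|\mathcal P_z^i1\|_\infty\|\psi\|_{C^\beta}+C_i\|\psi\|_\infty.$$

The unit ball of $C^\beta(K)$ is relatively compact in the uniform norm. Hennion's theorem [22] then bounds the essential spectral radius by the exponential growth rate of the first coefficient, which is at most $\theta^\beta<1$.

So $1-\mathcal P_z$ is a holomorphic family of Fredholm operators of index zero near $\alpha$. For real $z<\alpha$ it is injective, by the decay above, and hence invertible. By the analytic Fredholm theorem [23, App. C], its inverse is meromorphic near $\alpha$. By (5) and (6), so is $Z$.

Finally, the integral defining $Z(z)$ diverges for real $z>\alpha$, because the window is representative. The Laplace transform of a positive measure is singular at its abscissa of convergence (Landau's theorem [24, Ch. II]). Hence $\alpha$ is a pole. ∎

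## 4. Predictions and performance

### 4.1. Comparison with the trained networks

Theorem 1 needs eleven blocks for the box sizes of [3] and eight for those of [4]. The table compares its cost with the multiply–add counts in [25, Table 1]. The ResNet-50 count refers to a $224\times224$ input, so it understates the cost in [4].

| Task | Method | Error against box counting | Operations |
|---|---|---|---|
| $n=1000$, boxes of 10–100 pixels | ResNet-152 [3] | 0.012 | $11.3\times10^9$ |
| | Network (2) | 0 | $7.7\times10^7$ |
| | Sweep | 0 | $1.5\times10^7$ |
| $n=333$, boxes of 3–33 pixels | ResNet-50 [4] | 0.007 | $>3.8\times10^9$ |
| | Network (2) | 0 | $6.6\times10^6$ |
| | Sweep | 0 | $1.7\times10^6$ |

The network saves factors above 140 and 570, and the sweep factors above 750 and 2200. The published errors refer to Monte Carlo labels, whose own noise, about $0.002$ and $0.0005$, is also absent here.

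### 4.2. Error with respect to the true dimension

Let $\Sigma$ be regular, and let $m$ be the order of the pole at $\alpha$. By (R3), there are $\eta\in(0,1]$ and $\Omega>0$ such that $Z$ is meromorphic near the rectangle $\alpha\le\operatorname{Re}z\le\alpha+\eta$, $|\operatorname{Im}z|\le\Omega$, and has no other pole in it. Put

$$c_*=\tfrac12\min\{\eta(1-3\kappa),\ \kappa\Omega^2\}>0.$$

**Theorem 3.** *For every regular boundary, and so for every hyperbolic boundary in a representative window, $J=m$ for all large $n$, and*

$$|\widehat D-D|=O(n^{-c})\qquad\text{for every }c<c_*.$$

We first control the effect of the pixels and then evaluate the polynomials (3) at $\alpha$.

**Lemma 1.** *For each $\xi\in(0,\alpha)$, uniformly in $1\le k\le n$ and $k/n\le\varepsilon\le(k+1)/n$,*

$$|u_k-V(\varepsilon)|\le C\varepsilon^{\alpha-\xi}(\varepsilon+1/k).$$

*Proof.* Both quantities are at most 1, so we may assume that $\varepsilon$ is small. Put $h=1/n$. Let $y_p$ be the center of the square spanned by $B_k(p)$, and attach to $p$ the tile $y_p+[0,h)^2$, of area $h^2$.

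The boxes that leave the image, and the part of $Q$ that the tiles miss, account for an area $O(\varepsilon)$ on which $\chi=O(\varepsilon)$. They contribute $O(\varepsilon^2)$.

Consider any other box. If $\rho(y_p)>kh/2$, its square misses $\Sigma$, so the box is certain. If $\rho(y_p)\le kh/2-Ah$, then (R2) places two squares of side $h$ and of different colors inside it. Each contains a grid point, so the box is uncertain. Consequently, for $y$ in the tile of $p$,

$$\mathbf 1[s(p)<k]=\mathbf 1[\rho(y)\le\varepsilon/2]\qquad\text{unless}\qquad|\rho(y)-\varepsilon/2|\le(A+2)h.$$

Also $\chi(y)=\chi(hp)+O(\varepsilon)$, which costs $O(\varepsilon^{1+\alpha-\xi})$ by (R1).

It remains to bound the area of the exceptional shell. Every horizontal slice of $N(r)$ is a union of intervals of length at least $2r$. Extending them by $r'$ at both ends multiplies the total length by at most $1+r'/r$. Repeating this vertically gives

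$$|N(r+r')|\le(1+r'/r)^2\,|N(r)|.$$

For $k\ge4(A+3)$, take $r=\varepsilon/2-(A+3)h$ and $r'=(2A+5)h$. The shell then has area $O(\varepsilon^{\alpha-\xi}/k)$. For smaller $k$ it lies in $N(C\varepsilon)$, and the same bound holds. ∎

**Lemma 2.** *Let $\tau'=(1/2-\alpha\kappa)L$. For fixed $j$ and every $c<c_*$,*

$$\tau'^{\,j}H_j(\alpha)=\begin{cases}\dfrac{(m-1)!}{(m-1-j)!}+O(1/L),&j<m,\\[2mm]O(n^{-c}),&j\ge m.\end{cases}$$

*Proof.* Let $\varphi$ be the normal density with mean $\tau=L/2$ and variance $\sigma^2$, so that $\tau'=\tau-\alpha\sigma^2$. Put

$$\varphi_j(t)=(\partial_\tau+\alpha)^j\varphi(t)=\sigma^{-j}\,\mathrm{He}_j\!\left(\alpha\sigma+\frac{t-\tau}{\sigma}\right)\varphi(t).$$

With $t_k=\ln(n/k)$ and $S_j=\sum_ku_k\varphi_j(t_k)/k$, definition (3) reads $H_j(\alpha)=S_j/S_0$.

Write $g(t)=V(e^{-t})$ and $E=e^{-\alpha\tau+\sigma^2\alpha^2/2}$, and fix a small $\xi>0$. By (R1), $g(t)\le Ce^{-(\alpha-\xi)t}$ for all real $t$. Since $\alpha\le1$, we will be able to use

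$$-a\tau'+\sigma^2a^2/2\le-a(1-3\kappa)L/2\qquad(0\le a\le1).\tag{7}$$

*From the sum to an integral.* For large $n$, both $|\varphi_j|$ and $|\varphi_j'|$ are bounded by a constant times $\varphi^*(t)=(1+|t-\tau|/\sigma^2)^{j+1}\varphi(t)$.

The interval $(t_{k+1},t_k]$ has length $k^{-1}(1+O(1/k))$. On it, $\varphi^*$ varies by a bounded factor and $1/k\le2e^{t-L}$. These intervals cover $[0,L]$, and outside $[0,L]$ we have $e^{-t}+e^{t-L}\ge1$. Lemma 1 therefore gives

$$\Big|S_j-\int g\varphi_j\,dt\Big|\le C\int_{\mathbb R}e^{-(\alpha-\xi)t}\big(e^{-t}+e^{t-L}\big)\varphi^*(t)\,dt.$$

For bounded real $a$, completing the square shows that

$$\int e^{-(\alpha+a)t}\varphi^*(t)\,dt=O\big(Ee^{-a\tau'+\sigma^2a^2/2}\big).$$

We use this with $a=1-\xi$ and $a=-1-\xi$. By (7) and $\tau'\le L/2$, the error is $O(E\,n^{-(1-3\kappa)/2+O(\xi)})$.

*Evaluation of the integral.* For $0<\operatorname{Re}z<\alpha$, Fubini's theorem gives

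$$G(z):=\int_{\mathbb R}g(t)e^{zt}\,dt=\frac{2^{-z}Z(z)}{z}.$$

On any vertical line, $\varphi(t)=\frac1{2\pi i}\int e^{z(t-\tau)+\sigma^2z^2/2}\,dz$. Setting $z=\alpha+w$, we obtain

$$\int g\varphi_j\,dt=\frac{E}{2\pi i}\int_{\operatorname{Re}w=-\xi}G(\alpha+w)\,(-w)^j\,e^{-w\tau'+\sigma^2w^2/2}\,dw.$$

We move only the part $|\operatorname{Im}w|\le\Omega$ of this line to $\operatorname{Re}w=\eta$, joining it to the rest by two horizontal segments. The function $G$ is bounded on the new contour. On the two remaining rays this follows from $g\ge0$, which gives $|G|\le G(\alpha-\xi)$.

By (7), the moved side contributes $O(E\,n^{-\eta(1-3\kappa)/2})$. The horizontal segments and the rays carry the factor $e^{-\sigma^2(\operatorname{Im}w)^2/2}$, and contribute $O(E\,n^{-\kappa\Omega^2/2+O(\xi)})$.

The principal part of $G$ at the pole is $\sum_{i=1}^mb_i(-w)^{-i}$, and $b_m>0$ because $G>0$ on $(0,\alpha)$. Taking $\xi$ small enough, we conclude that

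$$\frac{S_j}{E}=\sum_{j<i\le m}b_i\,[x^{i-1-j}]\,e^{x\tau'+\sigma^2x^2/2}+O(n^{-c}),$$

where $[x^r]$ extracts a Taylor coefficient. Both $\tau'$ and $\sigma^2$ are of order $L$, so this coefficient is $(\tau'^{\,r}/r!)(1+O(1/L))$. The sum is empty when $j\ge m$. Dividing by $S_0/E$ proves the lemma, since powers of $L$ are absorbed by the freedom in $c$. ∎

*Proof of Theorem 3.* The addition formula for Hermite polynomials and Lemma 2 give, coefficient by coefficient,

$$\tau'^{\,j}H_j\!\left(\alpha+\frac{x}{\tau'}\right)=\sum_{i=0}^j\binom ji\tau'^{\,i}H_i(\alpha)\,x^{j-i}\ \longrightarrow\ P_j(x):=\Big(1+\frac d{dx}\Big)^{m-1}x^j.\tag{8}$$

Note that $(1+d/dx)P=e^{-x}(e^xP)'$. Suppose that $P$ has only real roots. This operation lowers each multiplicity by one. By Rolle's theorem, it also creates a root between consecutive distinct roots and one to the left of them all. Counting degrees shows that these new roots are simple and that there are no others.

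Thus every $P_j$ has only real roots, and none is positive because the coefficients are nonnegative. The roots of $P_m$ are simple and the largest is 0. The polynomial $P_{m+1}$ has a root of multiplicity exactly two at 0.

Since $P_j'=jP_{j-1}$, the largest roots $x_j$ of the $P_j$ satisfy $x_1<\dots<x_m=0$. By continuity of roots, $a_j=\alpha+(x_j+o(1))/\tau'$. For $j<m$, the difference $|a_{j+1}-a_j|$ is therefore of order $1/L$, and eventually exceeds $L^{-2}$.

For $j=m$, the constant coefficient on the left of (8) is $O(n^{-c})$. One root tends to 0 and the others tend to negative numbers. The former is therefore $O(n^{-c})$, and $a_m=\alpha+O(n^{-c})$.

For $j=m+1$, the two lowest coefficients are $O(n^{-c})$, while the quadratic one has a nonzero limit. The two roots near 0 are therefore $O(n^{-c/2})$. Hence $|a_{m+1}-a_m|\le L^{-2}$ for large $n$, so $J=m$ and $\widehat D-D=\alpha-a_m=O(n^{-c})$. ∎

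### 4.3. Comparison with the conventional fit and with any other method

We use two kinds of boundaries of the form $K\times\mathbb R$.

The first, $\Sigma_0$, has $K=\{1/4\}\cup\{1/4+2^{-i}:i\ge1\}$, with different colors on neighboring complementary intervals. A heteroclinic connection between saddles produces this pattern in linearizing coordinates. Here $D=1$.

The second is a family $\Sigma_{\mu,x_0}$ with $K=x_0+\frac12K_\mu$, where $\mu\in[1/6,1/5]$ and $x_0\in[1/4,1/3]$. The Cantor set $K_\mu\subset[0,1]$ is generated by the maps

$$x\mapsto\mu x,\qquad x\mapsto\frac{1+\mu}2-\mu x,\qquad x\mapsto1-\mu+\mu x.$$

It is the basin boundary of the zigzag map with these inverse branches [26, Ch. 5]. The two gaps of each construction interval have different colors, assigned independently of $\mu$. Here $D=1+\ln3/\ln(1/\mu)$.

**Proposition 4.** *Take $\kappa=1/18$.*

*(i) For $\Sigma_0$, the error of $\widehat D$ is $O(n^{-0.41})$. Every least-squares fit of $\ln V$ against $\ln\varepsilon$, with any positive weights and any sizes in $[1/n,1/4)$, errs by more than $1/(1+\log_2n)$.*

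*(ii) For $\Sigma_{1/5,x_0}$, the error of $\widehat D$ is $O(n^{-0.41})$. The fit of $\ln V$ on the sizes $\varepsilon_0,2\varepsilon_0,\dots,10\varepsilon_0$, the progression used in [3], does not converge as $\varepsilon_0\to0$.*

*(iii) Over the whole family $\Sigma_{\mu,x_0}$, the worst-case error of $\widehat D$ is $O(n^{-1/3})$. The worst-case error of any estimator based on the image is at least a constant times $n^{-3.2}$.*

*Proof.* Conditions (R1) and (R2) follow directly from the lengths and colors of the gaps. Integrating over each gap gives

$$\frac87Z(z)=\frac{2^z\sum_{\rm gaps}|{\rm gap}|^{1-z}+2}{1-z}+\text{an entire function}.$$

For $\Sigma_0$ the sum is $4^{z-1}/(1-2^{z-1})$. Thus $m=2$, and we may take $\eta=1$ and $\Omega=9$.

For $\Sigma_{\mu,x_0}$ the sum is $2\big((1-3\mu)/4\big)^{1-z}/(1-3\mu^{1-z})$. It equals $-1$ at $z=1$, so $Z$ has no pole there. The poles are simple and lie at $\alpha+2\pi i\,\mathbb Z/\ln(1/\mu)$. We may take $\eta=1$, with $\Omega=3.9$ for $\mu=1/5$ and $\Omega=3.5$ for the whole family.

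These choices give $c_*=5/12$ in (i) and (ii), and $c_*>1/3$ in (iii). The constants in Theorem 3 depend only on (R1), (R2), the data of the pole and the bound for $G$ on the contour. All of these are uniform over the family, which proves the upper bounds.

(i) For $2^{-i-1}\le\varepsilon<2^{-i}$ and $i\ge2$, we have $V(\varepsilon)=\frac78(i\varepsilon+2^{-i})$. If $\varepsilon\ge1/n$, then $i<\log_2n$ and

$$\frac{d\ln V}{d\ln\varepsilon}=\frac{i\varepsilon}{i\varepsilon+2^{-i}}<\frac i{i+1}<1-\frac1{1+\log_2n}.$$

A least-squares slope is a convex combination of chord slopes, so it obeys the same bound. The true exponent is 1.

(ii) For small $\varepsilon$ with $5^{-i-1}\le2\varepsilon<5^{-i}$, we have $V(\varepsilon)=\frac78\,3^i(5^{-i}/2+\varepsilon)$. So $\ln V-\alpha\ln\varepsilon$ has period $\ln5$ in $\ln\varepsilon$, with exactly one corner per period. The error of the fit is a fixed linear combination of ten translates of this function. The translate for $9\varepsilon_0$ has a nonzero coefficient. Its corner cannot cancel, since no other integer from 1 to 10 is 9 times a power of 5. The error is therefore a nonconstant periodic function of $\ln\varepsilon_0$.

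(iii) Let $n\ge12$ and $\alpha_0=1-\ln3/\ln5$. The $r$-neighborhood of $\frac12K_{1/5}$ has length $O(r^{\alpha_0})$. This is less than $1/n$ when $r$ is a small constant times $n^{-1/\alpha_0}$. Reducing modulo $1/n$, we find $x_0\in[1/4,1/4+1/n]$ for which every pixel is farther than $r$ from $\Sigma_{1/5,x_0}$.

The three generating maps have $\mu$-derivatives at most 1 in modulus. So each endpoint of a gap of $\frac12K_\mu$ moves with speed at most $1/(2-2\mu)<1$ as $\mu$ varies. Consequently $\Sigma_{1/5,x_0}$ and $\Sigma_{1/5-r,x_0}$ give identical images. Their dimensions differ by at least a constant times $r$, and any estimator errs by half this amount on one of them. Finally, $1/\alpha_0<3.2$. ∎

At $n=1000$, the bound in (i) exceeds 0.09, although the fit is given the exact fractions $V$. The bias of the conventional fit can thus be far larger than the errors of the networks trained to imitate it.

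## 5. Conclusions

We have shown that the quantity learned in [3], and again in [4], can be computed exactly, on every image, by a small network with fixed weights. This holds for all parameters of the Duffing oscillator and for any other system. We have also shown that the same network, with a different readout, finds the true dimension of a hyperbolic boundary with a power-law error. Accuracy $\Delta$ then requires a resolution polynomial in $1/\Delta$, whereas least-squares fits can require one exponential in $1/\Delta$.

These results have limits. Our comparison of costs counts operations, and we report no timings or simulations. Theorem 3 is asymptotic, with constants that depend on the system, so it does not certify a given accuracy at $n=1000$. We have not verified hyperbolicity for particular Duffing parameters, and boundaries with tangencies are covered only if they satisfy (R1)–(R3). Finally, Proposition 4 shows that a power law is the best possible type of convergence, but the optimal exponent remains open.
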